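\documentclass[12pt]{article}
\usepackage{amssymb,fullpage,amsmath}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\size}[1]{\left\vert #1 \right\vert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{theorema}{Theorem}
\newenvironment{proof}[1][Proof]{\noindent{\it #1.}}{\hfill\rule{2mm}{2mm}\par\bigskip}

\begin{document}

\title{The largest $t$-tone chromatic number\\ for a given maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a $t$-tone coloring of a graph, every vertex gets $t$ colors, and two vertices at distance $d$ have at most $d-1$ colors in common. Let $T(t,\Delta)$ be the least number of colors that suffices for all graphs with maximum degree at most $\Delta$. Cranston, Kim, and Kinnersley proved that $T(t,\Delta)\le (t^2+t)\Delta$ and that $T(t,3)=\Omega(t^2/\log t)$. We show that
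\[
T(t,\Delta)=\Theta\left(t\Delta+\frac{t^2\Delta}{\log t+\log\log\Delta}\right)
\]
for all $t\ge1$ and $\Delta\ge3$, with absolute implied constants. We also give an explicit asymptotic formula for $T(t,\Delta)$ when $t\le\Delta/\log^7\Delta$; for larger $t$ the formula is correct within a factor of $2+o(1)$. In particular, complete graphs are asymptotically extremal if and only if $t\le(c_0+o(1))\log\log\Delta$, where $c_0=1.72\ldots$ is an explicit constant.
\end{abstract}

\section{Introduction}

Proper coloring can be generalized by giving each vertex several colors, as in fractional coloring, or by constraining vertices that are close but nonadjacent, as in the coloring of graph powers. Tone coloring does both: each vertex gets a set of $t$ colors, and the closer two vertices are, the less their sets may overlap. The notion was suggested by Chartrand and first studied by Fonger, Goss, Phillips, and Segroves~\cite{FGPS} and by Bickle and Phillips~\cite{BP}.

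Our graphs are finite and simple, and $d(u,v)$ is the distance from $u$ to $v$. Let $[k]=\{1,\ldots,k\}$ and $(k)_d=k(k-1)\cdots(k-d+1)$. Logarithms are natural unless a base is shown.

\begin{definition}\cite{BP,FGPS}
A {\em $t$-tone $k$-coloring} of a graph $G$ gives each vertex $v$ a $t$-element set $f(v)\subseteq[k]$, called its {\em label}, in such a way that $\size{f(u)\cap f(v)}<d(u,v)$ whenever $u\ne v$. The least $k$ for which such a coloring exists is the {\em $t$-tone chromatic number} $\tau_t(G)$. We set
\[
T(t,\Delta)=\max\{\tau_t(G):\Delta(G)\le\Delta\}.
\]
\end{definition}

The complete graph $K_{\Delta+1}$ shows that $T(t,\Delta)\ge t(\Delta+1)$. Equality holds for $t=1$, and it is believed to hold for $t=2$.

\begin{conjecture}\cite{BP}\label{conj}
For every $\Delta$, we have $T(2,\Delta)=2\Delta+2$.
\end{conjecture}

The best general bounds that we know of in the literature are due to Cranston, Kim, and Kinnersley~\cite{CKK}. By coloring greedily, they obtained $T(2,\Delta)\le\lceil(2+\sqrt2)\Delta\rceil$ and
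\begin{equation}\label{ckk}
T(t,\Delta)\le(t^2+t)\Delta.
\end{equation}
Using trees, they showed that $T(t,\Delta)=\Omega(t^2/\log t)$ for $\Delta\ge3$. These results leave a gap of order $\log t$ when $\Delta$ is fixed, and a gap of order $t$ when $\Delta\ge t$. Later work has treated special classes, including random graphs~\cite{BBDF} and planar and other sparse graphs~\cite{CL}. Closest to the present paper is that of Bennett and Nichols~\cite{BN}. For fixed $t$, they used a hypergraph matching theorem of Delcourt and Postle~\cite{DP} to find the asymptotic value of $\tau_t$ on trees and on Cartesian powers of complete graphs.

We determine the order of magnitude of $T(t,\Delta)$ in both variables at once.

\begin{theorema}\label{main_order}
There are absolute constants $c_1,c_2>0$ such that for all $t\ge1$ and $\Delta\ge3$,
\[
c_1\left(t\Delta+\frac{t^2\Delta}{\log(t\log\Delta)}\right)\le T(t,\Delta)\le c_2\left(t\Delta+\frac{t^2\Delta}{\log(t\log\Delta)}\right).
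\]
\end{theorema}

Theorem~\ref{main_order} follows from a more precise result. The function $\varphi(x)=-x-2\log(1-x)$ increases from $0$ to $\infty$ on $[0,1)$. Given $t\ge1$ and $\Delta\ge3$, define $L$, $x$, $\kappa$, and $F$ by
\begin{equation}\label{defs}
L=\log(t\log\Delta),\qquad \varphi(x)=\frac Lt,\qquad \kappa=\max\left\{1,\frac{(1-x)^2}{x}\right\},\qquad F=\kappa t(\Delta-2).
\end{equation}

\begin{theorema}\label{main_asym}
As $t+\Delta\to\infty$ with $\Delta\ge3$, we have
\[
(1/2-o(1))F\le T(t,\Delta)\le(1+o(1))F.
\]
If also $t\le\Delta/\log^7\Delta$, then $T(t,\Delta)=(1+o(1))F$.
\end{theorema}

\begin{corollary}\label{ranges}
Let $c_0=\left(\log\frac{3+\sqrt5}{2}-\frac{3-\sqrt5}{2}\right)^{-1}=1.72\ldots$, and let $t+\Delta\to\infty$ with $\Delta\ge3$.
\begin{enumerate}
\item[(a)] $T(t,\Delta)=(1+o(1))t(\Delta+1)$ if and only if $t\le(c_0+o(1))\log\log\Delta$.
\item[(b)] If $t/\log\log\Delta\to\infty$ and $t\le\Delta/\log^7\Delta$, then $T(t,\Delta)=(1+o(1))t^2\Delta/\log(t\log\Delta)$.
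\item[(c)] If $\Delta$ is fixed, then $T(t,\Delta)$ is between $1/2-o(1)$ and $1+o(1)$ times $(\Delta-2)t^2/\log t$.
\end{enumerate}
\end{corollary}

Part (a) includes the asymptotic form of Conjecture~\ref{conj}. It also shows that the natural generalization $T(t,\Delta)=t(\Delta+1)$ fails for large $t$ unless $\Delta$ is doubly exponential in $t$. We do not prove the exact conjecture, and we leave open whether the factor $1/2$ in Theorem~\ref{main_asym} can be replaced by $1$.

To see where the formula comes from, give each vertex a random label from $[k]$. The expected number of forbidden overlaps at a vertex is then at most $\sum_{d\ge1}\Delta^d\binom td^2/\binom kd$. Roughly speaking, we show that a coloring exists until this sum reaches $t\log k$, which is about the entropy of one label.

In Section~\ref{many} we prove the upper bound for large $t$ by a short counting argument. The same argument gives $\tau_t(G)=O(\sqrt{k\Delta(G)}\,t^2/\log t)$ for $k$-degenerate graphs, where the bound in~\cite{CKK} is $kt+kt^2\Delta(G)^{1-1/t}$. In Section~\ref{few} we prove the upper bound for small $t$ by the semi-random method. In Section~\ref{lower} we construct graphs that need many colors, and in Section~\ref{asym} we combine the three bounds.

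\section{Coloring with Many Tones}\label{many}

Instead of choosing a whole label at each step, we choose one color at a time and keep track of the number of partial colorings. This counting technique is due to Rosenfeld~\cite{R}; see also Wanless and Wood~\cite{WW}.

\begin{theorem}\label{count}
Let $\alpha,b\ge1$ and $\mu>0$ be real. Suppose that $V(G)$ is ordered so that, for all $d\ge1$, each vertex has at most $\alpha b^{d-1}$ earlier vertices at distance $d$. Then
\[
\tau_t(G)\le t^2/\mu+\alpha t(3b\mu+4)e^{(b-1)\mu}.
\]
\end{theorem}
\begin{proof}
Let $\beta=t/\mu$ and $q=\ceil{\beta+\alpha(3b\mu+3)e^{(b-1)\mu}}$. A {\em slot} of a vertex $v$ is a pair $(v,i)$ with $i\in[t]$. Given a set $A$ of slots and a map $f:A\to[q]$, say that $u$ and $v$ {\em agree at $i$} if $f(u,i)$ and $f(v,i)$ are defined and equal. Call $f$ {\em good} if every two distinct vertices $u$ and $v$ agree at fewer than $d(u,v)$ indices, and let $Z(A)$ be the number of good maps on $A$. A good map on all slots yields a $t$-tone coloring with $tq$ colors, in which $v$ has the label $\{(i,f(v,i)):i\in[t]\}$.

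Since $Z(\emptyset)=1$, it suffices to prove the following claim: if $v$ is the last vertex with a slot in $A$, and $A'$ is obtained from $A$ by deleting a slot of $v$, then $Z(A)\ge\beta Z(A')$. We use induction on $\size A$.

Choose a good map $f$ on $A'$ uniformly at random, and let $u$ be a vertex earlier than $v$. A map in which $u$ and $v$ agree at every index of a set $I$ is determined by its restriction to $A'\setminus(\{v\}\times I)$. By the induction hypothesis, such maps have total probability at most $\beta^{-\size I}$. Hence the number $a_u$ of indices at which $u$ and $v$ agree satisfies, for all $z\ge1$,
\[
\E z^{a_u}\le\sum_{I\subseteq[t]}\left(\frac{z-1}{\beta}\right)^{\size I}\le e^{(z-1)\mu}.
\]
The vertex $u$ forbids at most one value for the deleted slot, and it does so only if $a_u\ge d(u,v)-1$. By Markov's inequality, the expected number of values forbidden by vertices at distance $d$ is at most $\alpha(b/z)^{d-1}e^{(z-1)\mu}$.

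When $d-1<eb\mu$, take $z=b$; these distances contribute at most $\alpha(3b\mu+1)e^{(b-1)\mu}$. Otherwise take $z=eb$; these distances contribute at most $\alpha\sum_{d-1\ge eb\mu}e^{eb\mu-(d-1)}\le2\alpha$. Thus on average $f$ has at least $\beta$ good extensions to $A$, which proves the claim.
\end{proof}

\begin{corollary}\label{large_t}
As $t\to\infty$, we have $T(t,\Delta)\le(1+o(1))(\Delta-2)t^2/\log t$, uniformly for $\Delta\ge3$.
\end{corollary}
\begin{proof}
Fix $\eps\in(0,1)$. Apply Theorem~\ref{count} to any ordering, with $\alpha=\Delta$, $b=\Delta-1$, and $\mu=(1-\eps)(\log t)/(\Delta-2)$. The second term of the bound is $O(\Delta t^{2-\eps}\log t)$.
\end{proof}

With a better ordering, we can replace the maximum degree by the spectral radius $\rho(G)$, the largest eigenvalue of the adjacency matrix.

\begin{corollary}
If $t\ge2$ and $G$ has an edge, then $\tau_t(G)=O(\rho(G)t^2/\log t)$. In particular, if $G$ is also $k$-degenerate, then $\tau_t(G)=O(\sqrt{k\Delta(G)}\,t^2/\log t)$.
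\end{corollary}
\begin{proof}
We may assume that $G$ is connected. Let $A$ be its adjacency matrix, let $\rho=\rho(G)$, and order the vertices by nonincreasing entries of a positive eigenvector $y$. If $v$ has $N$ earlier vertices at distance $d$, then $Ny_v\le(A^dy)_v=\rho^dy_v$. So Theorem~\ref{count} applies with $\alpha=b=\rho$ and $\mu=(\log t)/(2\rho)$.

For the second claim we use an observation of Hayes~\cite{H}. An orientation with outdegrees at most $k$ gives $A=B+B^{\top}$, where the nonnegative matrix $B$ has row sums at most $k$ and column sums at most $\Delta(G)$. Hence $\rho\le2\|B\|\le2\sqrt{k\Delta(G)}$.
\end{proof}

\section{Coloring with Few Tones}\label{few}

Corollary~\ref{large_t} gives the upper bound in Theorem~\ref{main_asym} only when $\log t$ is much larger than $\log\log\Delta$. For the remaining range, define
\[
\lambda_d=\Delta^d\binom td\Big/\binom kd\qquad(0\le d\le t).
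\]
If $\Delta^d$ vertices get random labels from $[k]$, then $\lambda_d$ is the expected number of these labels containing a given $d$-set.

\begin{theorem}\label{nibble}
For each $\eps\in(0,1)$, the following holds for all sufficiently large $\Delta$. If
\[
t\le e^{(\log\log\Delta)^2},\qquad \frac{t\Delta}{1-\eps}\le k\le\Delta^2,\qquad\text{and}\qquad \sum_{d=1}^t\binom{t-1}{d-1}\lambda_d\le\frac{\log\Delta}{\log\log\Delta},
\]
then $T(t,\Delta)\le k$.
\end{theorem}

We color in rounds, using a wasteful random procedure with equalizing coin flips. This scheme is standard~\cite{Kim,MR,RS}; Kelly, K\"uhn, and Osthus~\cite{KKO} used a version of it for a bounded number of nearly disjoint systems of constraints. Here the size of the labels is unbounded, and the proportion of labels still available at a vertex may fall below every fixed power of $1/\Delta$. We therefore track all subsets of the available labels, and for each subset we control the number of ways to add one color.

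We need two standard tools. The first is a form of the Lov\'asz Local Lemma.

\begin{lemma}\cite{MR}\label{lll}
Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that for each event, the probabilities of the events sharing a variable with it, itself included, sum to at most $1/4$. Then with positive probability none of the events occurs.
\end{lemma}

The second is a form of the tail bound of Gavinsky, Lovett, Saks, and Srinivasan~\cite{GLSS}. It follows by the usual Chernoff calculation from Finner's inequality~\cite{F}, which gives $\E e^{\theta Y/r}\le\exp((e^\theta-1)\E Y/r)$ for all real $\theta$.

\begin{lemma}\label{read}
Let $Y$ be a sum of indicators, each determined by some members of a family of independent random variables. Suppose that each variable is used by at most $r$ indicators. If $0<\delta\le1$ and $M\ge\E Y$, then
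\[
\Prob(Y\ge(1+\delta)M)\le e^{-\delta^2M/(3r)}\qquad\text{and}\qquad\Prob(Y\le(1-\delta)\E Y)\le e^{-\delta^2\E Y/(3r)}.
\]
\end{lemma}

For the rest of this section, fix $\eps$, let $t$ and $k$ be as in Theorem~\ref{nibble}, and let $G$ be a graph with $\Delta(G)\le\Delta$. Asymptotic notation refers to $\Delta\to\infty$ and is uniform in everything except $\eps$. We write $\pm\delta$ for a quantity of absolute value at most $\delta$, and $S+c$ for $S\cup\{c\}$. Put
\[
\Lambda_s=\sum_{d=1}^s\binom sd\lambda_d,\qquad a=(t\log\Delta)^{-2},\qquad \xi=\Delta^{-1/4},\qquad i^*=\ceil{\frac{4\log(1/a)}{\eps a}}.
\]
The hypotheses give $\lambda_{s+1}\le(1-\eps)\lambda_s$ and $\Lambda_{s+1}-\Lambda_s=\sum_{d\ge1}\binom s{d-1}\lambda_d=o(\log\Delta)$ for $0\le s<t$.

Each stage $i\in\{0,\ldots,i^*\}$ has parameters $y$, $\gamma$, and $p_0,\ldots,p_t$. At stage $0$ we take $y=p_0=\cdots=p_t=1$. With primes denoting the values at the next stage, we let
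\[
\gamma=(1+\eps/2)ay,\qquad y'=e^{-\eps a/4}y,\qquad p_s'=e^{-\gamma\Lambda_s}p_s.
\]
The sum of $\gamma$ over all stages is $O(1)$. Consequently, at every stage,
\begin{equation}\label{params}
t,\ \frac1a,\ \frac1y,\ \frac{p_s}{p_{s+1}}\le\Delta^{o(1)},\qquad ti^*\xi\le\Delta^{-1/5},\qquad \gamma\Lambda_t\le2a\Lambda_t=o(\sqrt a).
\end{equation}

\begin{definition}
An {\em $i$-state} consists of a set $U$ of uncolored vertices, labels on the other vertices, and a family $\K_v$ for each $v\in U$. Each $\K_v$ consists of subsets of $[k]$ of size at most $t$, contains $\emptyset$, and is closed under taking subsets. The labels satisfy the $t$-tone condition, with distances measured in $G$, and they still do so if any one vertex $v\in U$ is given a $t$-set from $\K_v$. Moreover, the following hold for each $v\in U$, with the parameters of stage $i$.
\begin{enumerate}
\item[(A)] If $S\in\K_v$ and $\size S=s<t$, then the number of colors $c\notin S$ with $S+c\in\K_v$ is $(k-s)(p_{s+1}/p_s)e^{\pm i\xi}$.
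\item[(B)] If $S\subseteq[k]$ and $\size S=d\in[t]$, then at most $\Delta^dp_dy$ vertices $u\in U$ satisfy $d(u,v)=d$ and $S\in\K_u$.
\end{enumerate}
\end{definition}

We get a $0$-state by taking $U=V(G)$ and putting all sets of size at most $t$ in each $\K_v$. In any $i$-state, repeated use of (A) shows that each $S\in\K_v$ of size $s$ lies in
\begin{equation}\label{extensions}
\binom{k-s}{t-s}\frac{p_t}{p_s}e^{\pm ti\xi}
\end{equation}
of the $t$-sets of $\K_v$.

We now describe one round, starting from an $i$-state with $i<i^*$. The round consists of independent {\em trials}. A trial of {\em rate} $w$ succeeds with probability $1-e^{-w}$, so trials of total rate $w$ all fail with probability $e^{-w}$. For each $u\in U$ and each $t$-set $B\in\K_u$, there is a trial $(u,B)$ of rate $a/(\binom ktp_t)$, called a {\em proposal at $u$}. By~(\ref{extensions}), if $S\in\K_u$ has size $s$, then the proposals $(u,B)$ with $B\supseteq S$ have total rate
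\begin{equation}\label{rate}
\frac{a\lambda_s}{\Delta^sp_s}e^{\pm ti\xi}.
\end{equation}

For $v\in U$ and nonempty $R\in\K_v$, a proposal $(u,B)$ {\em hits} $(v,R)$ if $R\subseteq B$ and $\size R=d(u,v)$. By (B) and~(\ref{rate}), such proposals have total rate at most $ay\lambda_{\size R}e^{ti\xi}\le\gamma\lambda_{\size R}$. We add a {\em dummy trial at $v$} that hits only $(v,R)$, choosing its rate so that the trials hitting $(v,R)$ have total rate exactly $\gamma\lambda_{\size R}$. A trial {\em kills} a set $S\in\K_v$ at $v$ if it hits $(v,R)$ for some $R\subseteq S$. Let $\K_v'$ consist of the members of $\K_v$ that are not killed at $v$ by any successful trial.

Fix an ordering of $U$. A proposal $(u,B)$ is {\em blocked} if a successful proposal at an earlier vertex kills $B$ at $u$. Each vertex $u$ having a successful proposal $(u,B)$ that is not blocked takes one such $B$ as its label. The other vertices of $U$ form $U'$.

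Our first lemma says that little is lost by adding up the rates for different sets $R$.

\begin{lemma}\label{overlap}
Let $v\in U$, let $S\in\K_v$ have size $s$, and let $0\le h\le s$. The trials that hit $(v,R)$ for some $R\subseteq S$ with $1\le\size R\le h$ have total rate $\gamma\sum_{j=1}^h\binom sj\lambda_j\pm\Delta^{-1/2}$.
\end{lemma}
\begin{proof}
The main term counts each trial once for each such $R$ that it hits. A trial that is counted both for $R$ and for another set is a proposal $(u,B)$ with $d(u,v)=\size R$ and $B\supseteq R+c$ for some $c\in S\setminus R$. Let $j=\size R$; then $j<t$. By (B), (\ref{rate}), and~(\ref{params}), these proposals have total rate at most
\[
t\cdot\Delta^jp_jy\cdot\frac{2a\lambda_{j+1}}{\Delta^{j+1}p_{j+1}}\le\Delta^{-1+o(1)}\gamma\lambda_j.
\]
Summing over $R$ bounds the error by $\Delta^{-1+o(1)}\gamma\Lambda_t\le\Delta^{-1/2}$.
\end{proof}

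One trial may hit a large subset of $S$ at most of the vertices counted in (B), so the effect of such trials need not be concentrated. The next lemma allows us to ignore them.

\begin{lemma}\label{top}
There exists $\eta\in(0,1/4]$, depending only on $\eps$, such that for all $d\in[t]$,
\[
\sum_{(1-\eta)d\le j\le d}\binom dj\lambda_j\le1-\eps.
\]
\end{lemma}
\begin{proof}
Choose $\eta$ so that $(e/\eta)^\eta\le(1-\eps)^{-1/4}$, and recall that $\lambda_j\le(1-\eps)^j$. If $d=1$, then the sum is $\lambda_1$. If $d\ge2$, then it is at most $(e/\eta)^{\eta d}(1-\eps)^{3d/4}\le(1-\eps)^{d/2}\le1-\eps$.
\end{proof}

\begin{lemma}\label{round}
With positive probability, the round produces an $(i+1)$-state.
\end{lemma}
\begin{proof}
By construction, each $\K_v'$ contains $\emptyset$ and is closed under taking subsets. The labels satisfy the $t$-tone condition, and for $v\in U'$ every $t$-set in $\K_v'$ is compatible with them. To secure (A) and (B), we define three types of bad event, each of probability at most $\exp(-\Delta^{\eta/2})$.

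{\bf (1)} Let $v\in U$, and let $S\in\K_v$ have size $s<t$. Let $Y$ count the colors $c\notin S$ such that $S+c\in\K_v$ and all trials that kill $S+c$ but not $S$ at $v$ fail. If $S\in\K_v'$, then $Y$ is exactly the number of $c\notin S$ with $S+c\in\K_v'$. By Lemma~\ref{overlap}, the trials relevant to a given $c$ have total rate $\gamma(\Lambda_{s+1}-\Lambda_s)\pm2\Delta^{-1/2}$. Hence
\[
\E Y=(k-s)\frac{p'_{s+1}}{p'_s}e^{\pm(i\xi+2\Delta^{-1/2})}\ge\Delta^{1-o(1)}.
\]
A proposal $(u,B)$ is relevant only to colors in $B$, and the dummy trial for $(v,R)$ only to colors in $R$. So Lemma~\ref{read} applies with $r=t$. The bad event is $\size{Y-\E Y}>\xi\E Y/2$, and its probability is at most $\exp(-\Delta^{1/2-o(1)})$. If no event of this type occurs, then (A) holds at stage $i+1$ for $\K_v'$ for every $v\in U$, including the vertices that have just been colored.

{\bf (2)} Let $v\in U$, and let $S\subseteq[k]$ have size $d\in[t]$. Let $X$ be the set of vertices counted in (B), and let $n=\Delta^dp_dy$. Thus $\size X\le n$ and $n\ge\Delta^{(1-o(1))d}$. Let $h$ be the largest integer less than $(1-\eta)d$. Let $Y_1$ count the vertices $u\in X$ such that all proposals at $u$ fail and all trials hitting a pair $(u,R)$ with $R\subseteq S$ and $1\le\size R\le h$ fail.

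These two sets of trials are disjoint. By~(\ref{rate}) and Lemmas~\ref{overlap} and~\ref{top}, their combined rate is at least
\[
ae^{-ti\xi}+\gamma\Lambda_d-(1-\eps)\gamma-\Delta^{-1/2}\ge\gamma\Lambda_d+\eps a/2,
\]
where we used $(1-\eps)\gamma\le(1-\eps/2-\eps^2/2)a$. So $\E Y_1\le M$, where $M=ne^{-\gamma\Lambda_d-\eps a/2}\ge n/2$. A trial at a vertex $w$ is relevant only to vertices within distance $h$ of $w$, and there are at most $2\Delta^h$ of these. The bad event is $Y_1\ge(1+a^2)M$. By Lemma~\ref{read}, its probability is at most
\[
\exp\left(-\frac{a^4n}{12\Delta^{(1-\eta)d}}\right)\le\exp\left(-\Delta^{(\eta-o(1))d}\right).
\]

{\bf (3)} Keep $v$, $S$, $X$, and $n$ as in (2). Let $\pi_u$ be the total rate of the blocked proposals at $u$; it is determined by the proposals at earlier vertices. Let $Y_2$ count the vertices $u\in X$ such that $\pi_u\le a^{3/2}$ and some blocked proposal at $u$ succeeds. Revealing the proposals in the order of their vertices shows that $Y_2$ is stochastically dominated by a binomial variable with parameters $\size X$ and $a^{3/2}$. The bad event is $Y_2\ge2a^{3/2}n$, and its probability is at most $\exp(-a^{3/2}n/3)\le\exp(-\Delta^{1-o(1)})$.

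Each bad event for $v$ is determined by trials at vertices within distance $2t$ of $v$. It therefore shares trials with at most $2\Delta^{4t}\cdot3(k+1)^t\le\exp(\Delta^{o(1)})$ bad events. By Lemma~\ref{lll}, with positive probability none occurs. We check (B) for such an outcome.

If $(u,B)$ is blocked, then $B\in\K_u\setminus\K_u'$. Both families satisfy (A), so~(\ref{extensions}) with $S=\emptyset$ gives
\[
\pi_u\le a\left(e^{ti\xi}-e^{-\gamma\Lambda_t-t(i+1)\xi}\right)\le a\left(\gamma\Lambda_t+3\Delta^{-1/5}\right)\le a^{3/2}
\]
for every $u\in U$. Now consider $u\in U'$ with $d(u,v)=d$ and $S\in\K_u'$. If all proposals at $u$ failed, then $u$ is counted by $Y_1$. Otherwise a blocked proposal at $u$ succeeded, and $u$ is counted by $Y_2$. Hence the number of such $u$ is at most
\[
(1+a^2)M+2a^{3/2}n\le(1+5a^{3/2})M\le ne^{-\gamma\Lambda_d-\eps a/4}=\Delta^dp_d'y',
\]
as required.
\end{proof}

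\begin{proof}[Proof of Theorem~\ref{nibble}]
By Lemma~\ref{round}, there is an $i^*$-state; at this stage $y\le a$. Independently give each $u\in U$ a uniformly random $t$-set from $\K_u$. By~(\ref{extensions}), such sets exist, and the chosen set contains a given $R\in\K_u$ of size $d$ with probability at most $2\lambda_d/(\Delta^dp_d)$.

For distinct $u,v\in U$, let $A_{uv}$ be the event that their labels share at least $d(u,v)$ colors. Condition on the label of $v$, and apply (B) to each of its nonempty subsets. This yields $\sum_u\Prob(A_{uv})\le2y\Lambda_t\le1/8$. By Lemma~\ref{lll}, some choice avoids all of these events, and this choice completes the coloring.
\end{proof}

\section{Graphs Needing Many Colors}\label{lower}

Our lower bound uses many distances simultaneously. We build a graph with special vertices, called {\em terminals}, that has the following property. In every coloring, and for all $d$ in a long interval, two typical terminals share $d$ colors with probability at most $(\Delta-1)^{-d}$ times a factor independent of $d$. This bounds a binomial moment of the size of their overlap from above. The Cauchy--Schwarz inequality bounds the same moment from below, as in the Johnson bound for constant-weight codes.

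The terminals will be attached at random to a fixed graph. To analyze this step, we use Janson's version of Suen's inequality.

\begin{lemma}\cite[Theorem 3]{J}\label{suen}
Let $A_1,\ldots,A_N$ be events, each determined by some members of a family of independent random variables. Write $i\sim j$ if $i\ne j$ and the events $A_i$ and $A_j$ share a variable. Let $\mu=\sum_i\Prob(A_i)$, let $\delta=\max_i\sum_{j\sim i}\Prob(A_j)$, and let $\sigma$ be the sum of $\Prob(A_i\cap A_j)$ over unordered pairs with $i\sim j$. The probability that no $A_i$ occurs is at most
\[
\exp\left(-\min\left\{\frac{\mu^2}{8\sigma},\frac{\mu}{6\delta},\frac\mu2\right\}\right).
\]
\end{lemma}

The fixed graph must have room for new edges while growing almost as fast as a regular tree.

\begin{lemma}\label{gadget}
For all integers $b,D\ge2$, there exist a graph $K$, a nonempty set $P$ of {\em ports}, each located at a vertex of $K$, and graphs $Q_0,\ldots,Q_{D-2}$ with vertex set $P$ such that:
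\begin{enumerate}
\item[(a)] at each vertex of $K$, the degree and the number of ports sum to $b+1$;
\item[(b)] ports adjacent in $Q_i$ are located within distance $i$ of each other in $K$;
\item[(c)] $Q_i$ has maximum degree at most $b^{i+1}$ and has at least $\size Pb^{i+1}/(6D)$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K_0$ be a $(b+1)$-regular graph with girth more than $2D$; such graphs exist~\cite{ES}. For each map $E(K_0)\to[D]$, take a copy of $K_0$ and delete the edges mapped to $1$. Let $K$ be the disjoint union of the resulting graphs. Each deleted edge $vw$ yields a port $(v,w)$ at $v$ and a port $(w,v)$ at $w$. Join $(v,w)$ to $(v',w')$ in $Q_i$ if, in some copy of $K_0$, there is a path $w,v,\ldots,v',w'$ of length $i+2$ whose $i$ inner edges were not deleted. (When $i=0$, we have $v=v'$.) Clearly (a) and (b) hold.

In $K_0$, exactly $b^{i+1}$ paths of length $i+2$ begin with a given directed edge, and their last edges are distinct. A given edge is deleted in a $1/D$ fraction of the copies. A given path yields an edge of $Q_i$ in a $D^{-2}(1-1/D)^i$ fraction of them. Hence $Q_i$ has maximum degree at most $b^{i+1}$ and average degree $b^{i+1}(1-1/D)^i/D\ge b^{i+1}/(3D)$.
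\end{proof}

\begin{theorem}\label{moment}
Let $\Delta\ge3$ and $2\le j\le t$. Let $k=T(t,\Delta)$, let $D=j\ceil{\log_2(2t)}$, and let $W=1000D^2t\log k$. Then
\[
(\Delta-2)^j\binom tj^2\Big/\binom kj\le
\begin{cases}
3DW&\text{if }W\le\Delta-1,\\
3DW^{2j/(j-1)}&\text{in all cases.}
\end{cases}
\]
\end{theorem}
\begin{proof}
Let $b=\Delta-1$, let $\ell$ be the least positive integer with $b^\ell\ge W$, and let $m=b^\ell$. By taking disjoint copies of the structure in Lemma~\ref{gadget}, we may assume that $\size P=mn$, where the integer $n$ is as large as we wish. The set of terminals is $[n]$. Call a map $\phi:P\to[n]$ {\em balanced} if it assigns exactly $m$ ports to each terminal. We proceed in three steps.

{\bf (1)} {\em Assigning the ports.} Let $f$ be any assignment of $t$-subsets of $[k]$ to the terminals, and let $0\le i\le D-2$. Put $s=b^{i+1}$ and $g_i=\ceil{Wn/(ms)}$. Let $\Gamma(f,i)$ be the graph on $[n]$ in which distinct $u$ and $v$ are adjacent if $\size{f(u)\cap f(v)}\ge2\ell+i$. Fix a spanning subgraph $\Gamma'(f,i)$ that is maximal subject to having maximum degree at most $g_i$. A terminal is {\em saturated} if its degree in $\Gamma'(f,i)$ is $g_i$. The pair $(f,i)$ is {\em rich} if at least $n/(2D)$ terminals are saturated.

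We claim that there is a balanced $\phi$ that, for every rich pair $(f,i)$, maps some edge of $Q_i$ onto an edge of $\Gamma'(f,i)$. Choose the values of $\phi$ independently and uniformly, and fix a rich pair. Each edge of $Q_i$ is mapped onto an edge of $\Gamma'(f,i)$ with the same probability $p$, and $p\ge g_i/(2Dn)$. Two edges with a common endpoint are both so mapped with probability at most $pg_i/n\le2Dp^2$. Each edge of $Q_i$ meets fewer than $2s$ others, so in Lemma~\ref{suen} we have
\[
\mu\ge\frac{mnsp}{6D},\qquad\delta\le2sp,\qquad\sigma\le2Dsp\mu.
\]
It follows that
\[
\frac{\mu^2}{8\sigma}\ge\frac{mn}{96D^2},\qquad\frac{\mu}{6\delta}\ge\frac{mn}{72D},\qquad\frac\mu2\ge\frac{Wn}{24D^2}.
\]
Since $m\ge W$, each of these is at least $10tn\log k$. There are at most $Dk^{tn}$ pairs $(f,i)$, so $\phi$ fails for some rich pair with probability at most $Dk^{-9tn}$.

The vector $(\size{\phi^{-1}(u)})_{u\in[n]}$ takes at most $\binom{(m+1)n}{n}\le(e(m+1))^n$ values, and $(m,\ldots,m)$ is the most likely one. Using $m\le bW$, $D\le t^2$, and $k\ge t(\Delta+1)\ge4t\ge8$, we get
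\[
e(m+1)\le6bW\le6000\,b\,t^5\log k\le6k^6\log k\le k^{4t}.
\]
Thus $\phi$ is balanced with probability at least $k^{-4tn}$. This exceeds $Dk^{-9tn}$, which proves the claim. Fix such a $\phi$.

{\bf (2)} {\em Building the graph.} For each terminal $u$, add to $K$ a complete $b$-ary tree of height $\ell-1$ with root $u$. Distribute the $m$ ports of $\phi^{-1}(u)$ among the leaves of this tree, giving $b$ ports to each leaf. Join each leaf to the vertices at which its ports are located. The resulting graph $G$ has maximum degree at most $b+1=\Delta$, so it has a $t$-tone $k$-coloring. Let $f$ be the restriction of this coloring to the terminals.

If two ports are adjacent in $Q_i$, then their terminals are within distance $2\ell+i$ in $G$, and so they are not adjacent in $\Gamma(f,i)$. By the choice of $\phi$, no pair $(f,i)$ is rich. Hence the set $U$ of terminals that are saturated for no $i$ has size at least $n/2$. By maximality, every edge of $\Gamma(f,i)$ with both ends in $U$ belongs to $\Gamma'(f,i)$. So each terminal in $U$ has at most $g_i-1$ neighbors in $U$ in the graph $\Gamma(f,i)$.

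{\bf (3)} {\em Comparing moments.} Choose $u,v\in U$ independently and uniformly, allowing $u=v$, and let $X=\size{f(u)\cap f(v)}$. For $2\ell\le d\le D$, take $i=d-2\ell$. Since $n$ is large,
\[
b^d\,\Prob(X\ge d)\le b^d\cdot\frac{2g_i}{n}\le b^d\cdot\frac{3W}{b^{\ell+i+1}}=3Wb^{\ell-1}.
\]
If $W\le b$, then $\ell=1$, so $b^d\,\Prob(X\ge d)\le3W$ for $j\le d\le D$. In general $b^{\ell-1}\le W$, so the displayed bound is at most $3W^2$. If $j\le d<2\ell$, then $\ell-1\ge(j-1)/2$, and we have $b^d\le W^{(2\ell-1)/(\ell-1)}\le W^{2j/(j-1)}$. Thus in all cases $b^d\,\Prob(X\ge d)\le3W^{2j/(j-1)}$ for $j\le d\le D$.

The quantity $(b-1)^j\binom Xj$ vanishes when $X<j$. It is at most $b^X$ by the binomial theorem, and it is also at most $(bt)^j\le b^D$. Therefore
\[
(b-1)^j\,\E\binom Xj\le\sum_{d=j}^Db^d\,\Prob(X\ge d),
\]
which is at most the right side of the desired inequality. Finally, the probabilities $\Prob(S\subseteq f(u))$, taken over all $j$-subsets $S$ of $[k]$, sum to $\binom tj$. By the Cauchy--Schwarz inequality,
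\[
\E\binom Xj=\sum_{\size S=j}\Prob(S\subseteq f(u))^2\ge\binom tj^2\Big/\binom kj,
\]
and the theorem follows.
\end{proof}

\section{Asymptotics for General $t$}\label{asym}

It remains to express our bounds in terms of the quantities in~(\ref{defs}). For $d\in[t]$ and $z>0$, let
\[
A_d(z)=\binom td\frac{(t)_d}{(zt)^d}.
\]
The next lemma explains the definition of $\kappa$: when $\kappa>1$, the largest of the terms $A_d(\kappa)$ is about $e^L=t\log\Delta$.

\begin{lemma}\label{calculus}
The following hold with absolute implied constants.
\begin{enumerate}
\item[(a)] $\kappa=\Theta(1+t/L)$, and $\kappa=(1+o(1))t/L$ as $t/L\to\infty$.
\item[(b)] $A_d(\kappa)=O(de^L)$ for all $d\in[t]$.
\item[(c)] If $\kappa>1$ and $L$ is sufficiently large, then $j=\ceil{xt}$ satisfies $L/2\le j\le L+1$, $j\le t$, and $A_j(\kappa)=\Omega(e^L/\sqrt L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z=(1-x)^2/x$. If $x\ge1/2$, then $\kappa=1$ and $L/t\ge1/2$. If $x<1/2$, then $x\le\varphi(x)\le2x$, so $L/2\le xt\le L$ and $z=\Theta(t/L)$. Also $\varphi(x)/x\to1$ as $x\to0$. This proves (a).

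Let $\psi(y)=-y\log(zy)-2(1-y)\log(1-y)-y$ for $0\le y\le1$. Since $n!=\Theta(\sqrt{n+1}\,(n/e)^n)$ for $n\ge0$, we have
\[
A_d(z)=\Theta\left(\frac{t+1}{(t-d+1)\sqrt{d+1}}\right)e^{t\psi(d/t)}.
\]
The fraction lies between $1/\sqrt{d+1}$ and $\sqrt{d+1}$. The derivative $\psi'(y)=\log\frac{(1-y)^2}{zy}$ is decreasing and vanishes at $x$, so the maximum of $\psi$ is $\psi(x)=\varphi(x)=L/t$. Since $\kappa\ge z$, we obtain (b).

In (c) we have $\kappa=z$ and $x<1/2$. So $L/2\le xt\le L$, which gives the bounds on $j$. As $xt$ is large, $\psi'=O(1)$ on $[x,x+1/t]$. Hence $t\psi(j/t)\ge L-O(1)$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_asym}]
Note that $L\to\infty$. We begin with the upper bound. If $t>e^{(\log\log\Delta)^2}$, then $t\to\infty$ and $L=(1+o(1))\log t$. By Lemma~\ref{calculus}(a), we have $F=(1+o(1))(\Delta-2)t^2/\log t$, so Corollary~\ref{large_t} suffices.

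Suppose instead that $t\le e^{(\log\log\Delta)^2}$, so that $\Delta\to\infty$. Fix $\eps\in(0,1)$, and let $k=\ceil{\kappa t\Delta/(1-\eps)}$. For large $\Delta$ we have $k\le\Delta^2$, and $(k)_d\ge k^d/2$ for all $d\le t$. Hence
\[
\sum_{d=1}^t\binom{t-1}{d-1}\lambda_d\le\frac2t\sum_{d=1}^td(1-\eps)^dA_d(\kappa).
\]
Since $A_d(\kappa)\le(t/\kappa)^d$ and $t/\kappa=O(L)$, the terms with $d\le\sqrt L$ contribute at most $e^{o(L)}$ to the sum on the right. By Lemma~\ref{calculus}(b), the other terms contribute $o(e^L/L)$. So the left side is at most $e^L/(tL)\le\log\Delta/\log\log\Delta$. Theorem~\ref{nibble} now gives $T(t,\Delta)\le k=(1+o(1))F/(1-\eps)$, and $\eps$ was arbitrary.

For the lower bound, let $k=T(t,\Delta)$. By~(\ref{ckk}), we have $\log k=O(L\log\Delta)$. Thus whenever we apply Theorem~\ref{moment} with $j=O(L)$, we have $D=O(L^2)$ and $W=O(L^5e^L)$. There are two cases.

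{\bf Case (1):} $t\le\Delta/\log^7\Delta$. If $\kappa=1$, then $k\ge t(\Delta+1)>F$. Otherwise take $j$ as in Lemma~\ref{calculus}(c). Since $L\le\log\Delta$, we have $W=O(t\log^6\Delta)=o(\Delta)$. The first bound in Theorem~\ref{moment} yields
\[
(F/k)^jA_j(\kappa)\le(\Delta-2)^j\binom tj\frac{(t)_j}{(k)_j}\le3DW=O(L^7e^L).
\]
Therefore $(F/k)^j=O(L^8)$. As $j\ge L/2$, we conclude that $F/k\le1+o(1)$.

{\bf Case (2):} $t>\Delta/\log^7\Delta$. Now $t\to\infty$ and $L=O(\log t)$, so $F=(1+o(1))(\Delta-2)t^2/L$. Take $j=\ceil{2L}$. The second bound in Theorem~\ref{moment} yields
\[
\frac{(\Delta-2)^j(t-j)^{2j}}{j!\,k^j}\le3DW^{2j/(j-1)}\le e^{(1+o(1))j}.
\]
Taking $j$th roots and using $(j!)^{1/j}=(1+o(1))j/e$, we get $k\ge(1-o(1))(\Delta-2)t^2/j=(1/2-o(1))F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_order} and Corollary~\ref{ranges}]
By Theorem~\ref{main_asym}, we have $F/3\le T(t,\Delta)\le2F$ for all but finitely many pairs $(t,\Delta)$. Theorem~\ref{main_order} therefore follows from Lemma~\ref{calculus}(a). Parts (b) and (c) of the corollary follow from Theorem~\ref{main_asym} and the same lemma, since in both parts $t/L\to\infty$.

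For part (a), we may pass to a subsequence on which $t/L$ is either bounded or tends to infinity. In the latter case both statements in (a) fail, the first by Theorem~\ref{main_order}. If $t/L$ is bounded, then $\Delta\to\infty$, $L=(1+o(1))\log\log\Delta$, and $T(t,\Delta)=(1+o(1))\kappa t(\Delta+1)$. Now $\kappa$ is a continuous nondecreasing function of $t/L$. It equals $1$ exactly when $x\ge(3-\sqrt5)/2$, that is, when $t/L\le1/\varphi((3-\sqrt5)/2)=c_0$.
\end{proof}

\end{document}
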